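\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\DeclareMathOperator{\disc}{disc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ad}{\mathcal{A}_d}
\newcommand{\Bd}{\mathcal{B}_d}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Tusn\'ady's Problem by Counting Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof that, for every fixed $d\ge2$ and all large $N$, some $N$-point set in $\R^d$ has combinatorial discrepancy $\Omega_d((\log N)^{d-1/2})$ for anchored boxes. This sharp bound is due to Wei for $d=2$, and to Wengiel and Lei for $d\ge3$. We read a coloring of small discrepancy as a walk in a finite graph and show that there are fewer such walks than point sets. The proof uses a telescoping sum, the orthogonality of Haar-type functions, and the inequalities of Markov and Chebyshev.
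\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

A \emph{coloring} of a finite set $P\subset\R^d$ is a map $\chi\colon P\to\{-1,1\}$. Given a family $\mathcal F$ of subsets of $\R^d$, put
\[
    \disc(P,\mathcal F)\coloneqq\min_{\chi}\ \sup_{F\in\mathcal F}\ \Bigl|\sum_{q\in P\cap F}\chi(q)\Bigr|,
    \qquad
    \disc(N,\mathcal F)\coloneqq\sup_{|P|=N}\disc(P,\mathcal F).
\]
We consider this \emph{combinatorial discrepancy} for the family $\Bd$ of axis-parallel boxes and for the family $\Ad$ of \emph{anchored boxes} $A(x)\coloneqq\{q\in\R^d:q\le x\}$. Vectors are compared coordinate by coordinate. On a finite set, an anchored box can be replaced by a bounded one, so $\disc(N,\Ad)\le\disc(N,\Bd)$.

\paragraph{Tusn\'ady's problem.}
The problem is to find the growth rate of $\disc(N,\Bd)$ when $d$ is fixed. Beck \cite{Beck81} showed that this quantity is unbounded already in the plane. Matou\v{s}ek, Nikolov and Talwar \cite{MNT20} obtained the lower bound $\Omega_d((\log N)^{d-1})$, and Nikolov \cite[Theorem~1]{Nikolov17} proved that
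\begin{equation}\label{eq:Nikolov}
    \disc(N,\Bd)=O_d\bigl((\log N)^{d-1/2}\bigr)\qquad(d\ge2).
\end{equation}
Three recent papers show that \eqref{eq:Nikolov} is sharp. Wei \cite{Wei26} treated the plane by exposing one coordinate of a random point set digit by digit and applying a concentration inequality. Wengiel \cite{Wengiel26} and Lei \cite{Lei26} treated $d\ge3$ in concurrent works. Both pass from colorings to Gaussian vectors by a rounding lemma and then prove a small-ball estimate. For this estimate, Wengiel uses Riesz-type products, sampling discretization and differential entropy. Lei uses a spectral bound, overlap estimates for moments of order up to $\log N$, and an inequality of Paouris and Valettas.

\subsection{Main result and consequences}

We give a new proof of the lower bound. It works with the colorings themselves, is the same in all dimensions, and needs none of the tools just listed.

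\begin{theorem}
    \label{thm:Main}
    Let $d\ge2$. There exist $c_d>0$ and $N_d$ such that
    \[
        \disc(N,\Ad)\ge c_d(\log N)^{d-1/2}\qquad\text{for all integers }N\ge N_d.
    \]
\end{theorem}

For $d\ge3$ this is \cite[Theorem~1.1]{Wengiel26}. With \eqref{eq:Nikolov}, it shows that $\disc(N,\Ad)$ and $\disc(N,\Bd)$ have order $(\log N)^{d-1/2}$. The same count also applies to all large subsets of a random sample.

\begin{corollary}[Subsets of a random sample]
    \label{cor:Random}
    Let $d\ge2$, $0<\alpha\le1$ and $\beta>0$. There is $c=c(d,\alpha,\beta)>0$ such that the following holds for all large $N$. With probability at least $1-e^{-\beta N}$, every subset $Q$ of a sample of $N$ independent uniform points in $[0,1)^d$ with $|Q|\ge\alpha N$ satisfies $\disc(Q,\Ad)\ge c(\log N)^{d-1/2}$.
\end{corollary}

The case $d=2$, $\alpha=1$ is in \cite[Theorem~1.1]{Wei26}. For every $d\ge2$, the statement with $\alpha$ close to one and some $\beta>0$ is in \cite[Theorem~1.1]{Lei26}.

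\paragraph{Notation.}
The dimension $d\ge2$ is fixed throughout, and $\log$ is the natural logarithm. We write $\E_x$ for the average as $x$ ranges over a finite set, and $\|\cdot\|_{\mathrm{op}}$ for the Euclidean operator norm of a matrix. Empty products equal one.

\subsection{Overview of the proof}

\paragraph{Step 1: colorings as walks.}
We use points $(p_t,t)$, $1\le t\le N$, whose \emph{labels} $p_t$ lie in a grid $G\subset\Z^{d-1}$ of side $4^L$, with $L$ of order $\log N$. At time $t$, the signed counts of the anchored boxes form a function $f_t\colon G\to\Z$. It differs from $f_{t-1}$ by $\pm v_{p_t}$, where $v_p$ is the indicator of the orthant above $p$. If the coloring has discrepancy at most $D$, this walk stays in the finite set $K$ of functions bounded by $D$.

\paragraph{Step 2: test functions.}
We define a number $V(f,p)$ that is small for most $p$ when $f\in K$ is fixed, but that usually grows by about $L^{d-1}$ when $f$ is replaced by $f+v_p$. It is built from differences of maxima of $f$, truncated at a height $\tau$. Up to constants, its average size is at most $\tau\sqrt L$, and the truncation reduces the growth by at most $DL^{d-2}/\tau$ on average. One can choose $\tau$ to make both quantities small multiples of $L^{d-1}$ as soon as $D$ is a small multiple of $L^{d-1/2}$.

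\paragraph{Step 3: counting.}
Step~2 gives each $f\in K$ a small set of exceptional labels, and the label of any step is exceptional for one of its two endpoints. So every walk, read either forward or backward, chooses from a small set at least half of the time. This leaves fewer than $|G|^N$ walks, while there are $|G|^N$ sequences of labels.

\paragraph{Relation to earlier methods.}
The last coordinate also plays the role of time in Nikolov's upper bound \cite{Nikolov17}. The closest earlier argument is Wei's. Our Lemma~\ref{lem:Gaps} adapts his comparison of oscillations on nested intervals, and his observation that a point between two blocks shifts one block rigidly against the other \cite[Sections~2.2--2.3]{Wei26}. Comparisons of this kind go back to Schmidt \cite{Schmidt72}. The matrix in Lemma~\ref{lem:Shift} is a variant of Petermichl's dyadic shift \cite{Petermichl00}. It stands in for the Hilbert matrix in the classical proof that triangular truncation has logarithmic norm \cite{KP70}, a fact that also lies behind the bound of \cite{MNT20}. Lemma~\ref{lem:Walks} is a counting form of the known principle that an orientation with small out-degrees forces a small spectral radius; see Hayes \cite{Hayes06}. Walks confined to a convex body are used by Smirnov and Vershynin \cite{SV26} to prove upper bounds. The contribution of the present paper is the test function $V$ and its use to orient the steps of the walk.

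Section~\ref{sec:Preliminaries} fixes the setting, and Sections~\ref{sec:Test} and~\ref{sec:Obstruction} carry out Steps~2 and~3. Theorem~\ref{thm:Main} is proved in Section~\ref{sec:Conclusion} and Corollary~\ref{cor:Random} in Section~\ref{sec:Consequences}.

\section{Preliminaries}
\label{sec:Preliminaries}

\subsection{The grid and its walks}

Let $L\ge1$ be an integer and let $D>0$. Put
\[
    m\coloneqq4^L,\qquad Y\coloneqq\{0,\dots,m-1\},\qquad G\coloneqq Y^{d-1},\qquad K\coloneqq\{f\in\Z^G:\|f\|_\infty\le D\}.
\]
We write elements of $G$ as $p=(y,u)$ with $y\in Y$ and $u\in Y^{d-2}$. The variable $z$ also ranges over $Y^{d-2}$, which is a single point if $d=2$. For $p\in G$, define $v_p\in\Z^G$ by $v_p(x)\coloneqq\one_{\{p\le x\}}$.

A \emph{walk of length $N$} consists of states $f_0,\dots,f_N\in K$, signs $\sigma_1,\dots,\sigma_N\in\{-1,1\}$ and labels $p_1,\dots,p_N\in G$ such that
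\[
    f_t=f_{t-1}+\sigma_tv_{p_t}\qquad(1\le t\le N).
\]

\subsection{Four-adic intervals and a Haar shift}

Let $\cI$ be the family of intervals $\{i4^j,\dots,(i+1)4^j-1\}\subseteq Y$ with integers $i\ge0$ and $1\le j\le L$. Each of the $L$ scales partitions $Y$, so $\sum_{I\in\cI}|I|=Lm$. We denote the quarters of $I\in\cI$ by $I_0,I_1,I_2,I_3$, in increasing order, and put
\[
    a_I\coloneqq\one_{I_1}-\one_{I_3},\qquad b_I\coloneqq\one_{I_2}-\one_{I_0}.
\]
These functions sum to zero and are constant on each quarter of $I$. If two distinct members of $\cI$ meet, one lies in a quarter of the other. Hence $(a_I)_{I\in\cI}$ and $(b_I)_{I\in\cI}$ are orthogonal systems in $\R^Y$, with $\|a_I\|_2^2=\|b_I\|_2^2=|I|/2$.

For $y\in Y$ let
\[
    \nu(y)\coloneqq\#\{I\in\cI:y\in I_1\}.
\]
This is the number of ones among the $L$ base-four digits of $y$. For a vector with entries in $Y$, let $\nu$ denote the product of the values at its entries. In particular, $\nu(p)=\nu(y)\nu(u)$ for $p=(y,u)$. Finally, define
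\[
    h(r,s)\coloneqq\sum_{I\in\cI}\frac4{|I|}\,a_I(r)\,b_I(s)\quad(r,s\in Y),
    \qquad
    H(u,z)\coloneqq\prod_{j=1}^{d-2}h(u_j,z_j).
\]

\begin{lemma}[Haar shift]
    \label{lem:Shift}
    \leavevmode
    \begin{enumerate}
        \item $\|H\|_{\mathrm{op}}\le2^{d-2}$.
        \item $H(u,z)\ge0$ whenever $u\le z$, and $\sum_{z\ge u}H(u,z)=\nu(u)$ for every $u$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    As $H$ is the $(d-2)$-fold tensor power of $h$, it suffices to prove the corresponding facts for $h$.

    (a) The matrix $h$ sends $b_I$ to $2a_I$ and vanishes on the orthogonal complement of all the $b_I$. Thus $\|h\|_{\mathrm{op}}=2$.

    (b) For $r\le s$, the product $a_I(r)b_I(s)$ is one if $r\in I_1$ and $s\in I_2$, and zero otherwise. So $h(r,s)\ge0$, and each $I$ with $r\in I_1$ contributes $4|I_2|/|I|=1$ to $\sum_{s\ge r}h(r,s)$.
\end{proof}

\section{The test functions}
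\label{sec:Test}

\subsection{Differences of maxima}

For $f\in\Z^G$, $I\in\cI$ and $z\in Y^{d-2}$, define the integer
\[
    g_I(f,z)\coloneqq\max_{s\in I_2}f(s,z)-\max_{s\in I_0}f(s,z).
\]

\begin{lemma}[Differences of maxima]
    \label{lem:Gaps}
    Let $f\in K$ and $z\in Y^{d-2}$.
    \begin{enumerate}
        \item $\sum_{I\in\cI}|I|\,|g_I(f,z)|\le8Dm$.
        \item For $p=(y,u)$, the difference $g_I(f+v_p,z)-g_I(f,z)$ equals $\one_{\{u\le z\}}$ if $y\in I_1$, and zero if $y\in I_3$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) Write $M_J\coloneqq\max_{s\in J}f(s,z)$. For $I\in\cI$, the four numbers $M_I-M_{I_i}$ are nonnegative, and one of them is at least $|M_{I_2}-M_{I_0}|$. Therefore
    \[
        \frac{|I|}4\,|g_I(f,z)|\le|I|\,M_I-\sum_{i=0}^3|I_i|\,M_{I_i}.
    \]
    Summed over $I\in\cI$, the right-hand sides telescope to $mM_Y-\sum_{s\in Y}f(s,z)\le2Dm$.

    (b) If $y\in I_1$, then $v_p(\cdot,z)$ is zero on $I_0$ and equals the constant $\one_{\{u\le z\}}$ on $I_2$. If $y\in I_3$, it is zero on both quarters.
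\end{proof}

\subsection{Response and size}

Let $\tau\ge1$ be an integer, and let $\phi(s)\coloneqq\max\{-\tau,\min\{s,\tau\}\}$. Then
\begin{equation}\label{eq:Clip}
    \phi(s+1)-\phi(s)\ge1-|s|/\tau\qquad(s\in\Z),
\end{equation}
since the left-hand side is always nonnegative and equals one for $|s|<\tau$. For $f\in\Z^G$ and $p=(y,u)\in G$, the \emph{test function} and the \emph{remainder} are
\begin{align*}
    V(f,p)&\coloneqq\sum_{I\in\cI}a_I(y)\sum_{z}H(u,z)\,\phi\bigl(g_I(f,z)\bigr),\\
    R(f,p)&\coloneqq\frac1\tau\sum_{I\in\cI:\,y\in I_1}\ \sum_{z\ge u}H(u,z)\,|g_I(f,z)|.
\end{align*}
By Lemma~\ref{lem:Shift}(b), $R(f,p)\ge0$.

\begin{proposition}[Response and size]
    \label{prop:Response}
    Let $f\in K$. Then:
    \begin{enumerate}
        \item $V(f+v_p,p)-V(f,p)\ge\nu(p)-R(f,p)$ for every $p\in G$;
        \item $\E_p|V(f,p)|\le2^{d-2}\,\tau\sqrt L$;
        \item $\E_pR(f,p)\le2DL^{d-2}/\tau$.
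    \end{enumerate}
\end{proposition}

\begin{proof}
    (a) Only intervals with $y\in I_1\cup I_3$ contribute to $V(\cdot,p)$. By Lemma~\ref{lem:Gaps}(b), adding $v_p$ to $f$ changes only the terms with $y\in I_1$ and $z\ge u$, and there it raises $g_I$ by one. These terms have $a_I(y)=1$ and $H(u,z)\ge0$. So \eqref{eq:Clip} and Lemma~\ref{lem:Shift}(b) give
    \[
        V(f+v_p,p)-V(f,p)\ge\sum_{I:\,y\in I_1}\ \sum_{z\ge u}H(u,z)\Bigl(1-\frac{|g_I(f,z)|}\tau\Bigr)=\nu(y)\nu(u)-R(f,p).
    \]

    (b) Put $\phi_I(z)\coloneqq\phi(g_I(f,z))$, so that $|\phi_I|\le\tau$. We average first over $y$, using the orthogonality of the $a_I$, and then over $u$, using Lemma~\ref{lem:Shift}(a):
    \[
        \E_p\bigl[V(f,p)^2\bigr]=\sum_{I\in\cI}\frac{|I|}{2m}\,\E_u\bigl[(H\phi_I)(u)^2\bigr]\le\sum_{I\in\cI}\frac{|I|}{2m}\,4^{d-2}\tau^2=\frac L2\,4^{d-2}\tau^2.
    \]
    The Cauchy--Schwarz inequality finishes this part.

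    (c) A uniform $y$ lies in $I_1$ with probability $|I|/(4m)$. For fixed $u$, Lemmas~\ref{lem:Gaps}(a) and~\ref{lem:Shift}(b) therefore yield
    \[
        \E_yR\bigl(f,(y,u)\bigr)=\frac1\tau\sum_{z\ge u}H(u,z)\sum_{I\in\cI}\frac{|I|}{4m}\,|g_I(f,z)|\le\frac{2D}\tau\,\nu(u)\le\frac{2DL^{d-2}}\tau.\qedhere
    \]
\end{proof}

\section{The counting obstruction}
\label{sec:Obstruction}

In this section we fix $0<\eps\le1$ and assume that
\begin{equation}\label{eq:Parameters}
    \delta\coloneqq2^{-4d}\eps,\qquad L\ge\delta^{-2},\qquad D=\delta^2L^{d-1/2}.
\end{equation}

\begin{lemma}[Exceptional labels]
    \label{lem:Exceptional}
    There are sets $S(f)\subseteq G$, $f\in K$, of size at most $\eps|G|$ such that
    \[
        p\in S(f)\cup S(f+v_p)\qquad\text{whenever }f\in K\text{ and }f+v_p\in K.
    \]
\end{lemma}

\begin{proof}
    Take $\tau\coloneqq\lceil\delta L^{d-3/2}\rceil$ and $\Lambda\coloneqq(L/8)^{d-1}$, and define
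    \[
        S(f)\coloneqq\{p:\nu(p)<\Lambda\}\ \cup\ \{p:|V(f,p)|+R(f,p)\ge\Lambda/2\}.
    \]
    If $p$ belonged to neither $S(f)$ nor $S(f+v_p)$, Proposition~\ref{prop:Response}(a) would give the contradiction
    \[
        \Lambda\le\nu(p)\le|V(f+v_p,p)|+|V(f,p)|+R(f,p)<\Lambda.
    \]

    It remains to bound the two parts of $S(f)$. For uniform $y\in Y$, the variable $\nu(y)$ is binomial with mean $L/4$ and variance $3L/16$. By Chebyshev's inequality, it is less than $L/8$ with probability at most $12/L$. A union bound over the $d-1$ coordinates shows that the first part has density at most $12d/L\le\eps/2$ in $G$.

    For the second part, $\delta L^{d-3/2}\ge\delta\sqrt L\ge1$ implies $\delta L^{d-3/2}\le\tau\le2\delta L^{d-3/2}$. Parts (b) and (c) of Proposition~\ref{prop:Response} now give
    \[
        \E_p\bigl[|V(f,p)|+R(f,p)\bigr]\le2^{d-1}\delta L^{d-1}+2\delta L^{d-1}\le2^d\delta L^{d-1}.
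    \]
    By Markov's inequality, the second part has density at most $2^{d+1}8^{d-1}\delta=\eps/4$.
\end{proof}

\begin{lemma}[Number of walks]
    \label{lem:Walks}
    For every $N\ge1$, there are at most $2|K|\,(4\sqrt\eps\,|G|)^N$ walks of length $N$.
\end{lemma}

\begin{proof}
    Call step $t$ of a walk \emph{forward} if $p_t\in S(f_{t-1})$ and \emph{backward} if $p_t\in S(f_t)$. By Lemma~\ref{lem:Exceptional}, each step is of at least one of these kinds, whatever its sign. Reversing time and negating the signs is an involution on the set of walks, and it exchanges the two kinds. Hence at least half of all walks have $N/2$ or more forward steps.

    To specify such a walk, choose $f_0$, the signs, and the set of forward steps. This can be done in at most $|K|\,4^N$ ways. Then choose $p_1,\dots,p_N$ in order. When $p_t$ is chosen, $f_{t-1}$ is already known, so there are at most $\eps|G|$ options at a forward step and at most $|G|$ at any other. This gives at most $\eps^{N/2}|G|^N$ choices of labels.
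\end{proof}

\section{Proof of the main theorem}
\label{sec:Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
    Let $\eps\coloneqq1/64$ and $L\coloneqq\lfloor(\log_4N)/d\rfloor$, and take $\delta$ and $D$ from \eqref{eq:Parameters}. Since $m^d\le N$, we have $|G|\le4^{-L}N$, and so
    \[
        \log|K|\le4^{-L}N\log(2D+1)=o(N)\qquad(N\to\infty).
    \]
    Thus, for all sufficiently large $N$,
    \begin{equation}\label{eq:LargeN}
        L\ge\delta^{-2},\qquad L\ge\frac{\log N}{2d},\qquad2|K|<2^N.
    \end{equation}
    By Lemma~\ref{lem:Walks}, the number of walks of length $N$ is at most $2|K|\,2^{-N}|G|^N<|G|^N$. Consequently, some $(p_1,\dots,p_N)\in G^N$ is not the label sequence of any walk.

    The set $P\coloneqq\{(p_t,t):1\le t\le N\}\subset\R^d$ has exactly $N$ points. Given a coloring $\chi$ of $P$, put $f_t\coloneqq\sum_{s\le t}\chi(p_s,s)\,v_{p_s}$ for $0\le t\le N$. Then
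    \[
        f_t(x)=\sum_{q\in P\cap A((x,t))}\chi(q)\qquad(x\in G).
    \]
    If all $f_t$ belonged to $K$, they would form a walk with labels $p_1,\dots,p_N$. So $|f_t(x)|>D$ for some $t$ and $x$. As $\chi$ was arbitrary,
    \[
        \disc(P,\Ad)>D\ge2^{-8d-12}\Bigl(\frac{\log N}{2d}\Bigr)^{d-1/2}.\qedhere
    \]
\end{proof}

\section{Extensions and further consequences}
\label{sec:Consequences}

A smaller value of $\eps$ pays for a union bound over all subsets of a sample.

\begin{proof}[Proof of Corollary~\ref{cor:Random}]
    Choose $\eps>0$ with $(4\sqrt\eps)^\alpha=e^{-\beta}/4$. With this $\eps$, define $L$, $\delta$ and $D$ as in Section~\ref{sec:Conclusion}. Again \eqref{eq:LargeN} holds for large $N$.

    Give a point $q\in[0,1)^d$ the label $(\lfloor mq_1\rfloor,\dots,\lfloor mq_{d-1}\rfloor)\in G$. Fix a set of $n\ge\alpha N$ indices, and let $Q$ consist of the sample points with these indices. Almost surely their last coordinates are distinct, and we list $Q$ in increasing order of that coordinate. This order is independent of the labels, so the resulting label sequence is uniform on $G^n$.

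    For $x\in G$ and $t\le n$, the points among the first $t$ whose labels are at most $x$ form the intersection of $Q$ with an anchored box. Hence, if $\disc(Q,\Ad)\le D$, the label sequence belongs to a walk of length $n$. By Lemma~\ref{lem:Walks} and \eqref{eq:LargeN}, this has probability at most
    \[
        2|K|\,(4\sqrt\eps)^n\le2^N(4\sqrt\eps)^{\alpha N}=2^{-N}e^{-\beta N}.
    \]
    Summing over the at most $2^N$ index sets proves the corollary with $c=\delta^2(2d)^{1/2-d}$.
\end{proof}

\end{document}
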